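\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathbb M}
\newcommand{\Mop}{\mathbf M}
\newcommand{\Fr}{\mathsf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sv}{\mathsf v}
\newcommand{\st}{\mathsf t}
\newcommand{\Rep}{\mathrm{Rep}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The domain of holomorphy of Frobenius intertwiners]
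{The domain of holomorphy of Frobenius intertwiners for $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Frobenius structures, $q$-hypergeometric equations, overconvergence, natural boundary, Nakajima varieties}
\subjclass[2020]{12H25, 39A13, 33D15, 14N35}

\begin{abstract}
Smirnov showed that for $|q-1|_p<1$ the quantum difference equation of $T^*\PP^{n-1}$ has a Frobenius intertwiner over the Gauss norm completion of the field of rational functions. We find the exact domain of holomorphy of this intertwiner and drop the assumption that $q$ is close to $1$. For every $p$-adic unit $q$ of infinite order, the intertwiner is holomorphic and invertible at all points which are farther from $q^{\Z}$ than a primitive $p$-th root of unity is. Unless it is a rational function, it has no meromorphic continuation beyond this set. We also treat the maps $(q,z)\mapsto(q^\ell,z^\ell)$ for all $\ell\ge2$. For an arbitrary Nakajima variety we prove meromorphic continuation with the same radius.
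\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frobenius structures and quantum difference equations}
Counts of quasimaps to a Nakajima variety $X$ satisfy a system of $q$-difference equations in the K\"ahler variables $z$, the quantum difference equation (QDE) of $X$ \cite{Oko17,OS22}. Smirnov \cite{Sm24} proposed that over a $p$-adic field this system is isomorphic to its transform under $(q,z)\mapsto(q^p,z^p)$, and treated the case $X=T^*\PP^{n-1}$. His intertwiner deforms Dwork's Frobenius structure on the hypergeometric equation \cite{Dw69,Ked19}.

Related structures were found earlier in rank one \cite{VM22} and for the $q$-Legendre equation \cite{Shi20}. For general $X$, a related cancellation of poles at complex roots of unity is proved in \cite{KS}. On the differential side, \cite{KT12} gives effective convergence bounds for Frobenius structures, and \cite{BPS25} studies their overconvergence for quantum connections of Fano varieties.

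In this paper we ask how far in $z$ Smirnov's intertwiner continues, and for which $q$ it exists.

\subsection{The $q$-hypergeometric case}
Let $\Omega$ be the completed algebraic closure of $\Q_p$, with $|p|=1/p$. Let $\Mop(z)$ be the companion matrix of the operator
\begin{equation}\label{oper}
\prod_{j=1}^n(1-D/u_j)-z\prod_{j=1}^n(1-\hbar D/u_j),\qquad Df(z)=f(qz),
\end{equation}
which defines the QDE of $T^*\PP^{n-1}$. This matrix does not involve $q$. An \emph{intertwiner of degree} $\ell\ge2$ is a solution, with nonzero determinant, of
\begin{equation}\label{inter}
\Fr(qz)\,\Mop(z^\ell)=\Mop(z)\,\Fr(z).
\end{equation}
The main theorem of \cite{Sm24}, Theorem 5.2 there, concerns the case
\[
\ell=p,\qquad |q-1|<1,\qquad \hbar=q^{ph},\quad u_j=q^{pa_j},\quad h,a_j\in\Z_p .
\]
It states that a power series solution of \eqref{inter}, whose constant term is a product of values of Koblitz's function $\Gamma_{p,q}$, lies in $GL_n(\hat E_p)$. Here $\hat E_p$ is the completion of $\Omega(z)$ for the Gauss norm.

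Throughout this paper, $q\in\Omega$ is \emph{any element with $|q|=1$ which is not a root of unity}. The condition $|q|=1$ is needed for $z\mapsto qz$ to act on $\hat E_p$. At roots of unity $q\ne1$ of $p$-power order the intertwiner is rational \cite[Theorem 5.8]{Sm24}, so the question of continuation does not arise.

\subsection{The domain of the intertwiner}
Let $\Sigma$ and $\Sigma'$ be the closures of $q^{\Z}$ and $q^{\ell\Z}$ in $\Omega^\times$, and let $\zeta$ be a primitive $\ell$-th root of unity. Put
\begin{equation}\label{domain}
\delta(z)=\dist(z,\Sigma),\qquad r=\delta(\zeta),\qquad
\DD=\{z\in\PP^1:\ \delta(z)>r\},
\end{equation}
with $\infty\in\DD$. We have $r<1$ exactly when the prime-to-$p$ part of $\ell$ divides the order of $q$ in the residue field. For $\ell=p$ we always have $0<r<1$, and $\DD$ is the complement of finitely many closed discs of radius $r$.

Let $\hbar,u_1,\dots,u_n\in\Sigma'$. For $\ell=p$ and $|q-1|<1$ this is Smirnov's hypothesis. We call the parameters \emph{degenerate} if the multisets $\{u_j\}$ and $\{u_j/\hbar\}$ agree modulo $q^\Z$. This forces $\hbar^n\in q^\Z$. We prove the following.

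\begin{itemize}
\item If $r<1$, the intertwiner with gamma constant term is \emph{holomorphic and invertible on all of} $\DD$ (Theorem \ref{main}).
\item Either it is a rational function, or it has \emph{no meromorphic continuation beyond} $\DD$. For $r>0$, it can be rational only if the parameters are degenerate (Theorem \ref{sharp}(a)).
\item If $r=1$ and the parameters are not degenerate, there is no overconvergent intertwiner of degree $\ell$ (Theorem \ref{sharp}(b)).
\end{itemize}

Since holomorphic functions on $\DD$ belong to $\hat E_p$, the first statement contains Smirnov's theorem for all $q$ of infinite order.

\subsection{Specializations}
Let $\ell=p$ and $|q-1|<p^{-1/(p-1)}$. Then $\DD=\{|z-1|>p^{-1/(p-1)}\}$, and for nondegenerate parameters
\[
\Fr(z)=\sum_{k\ge0}\frac{\Fr_k}{(1-z)^k},\qquad \limsup_{k\to\infty}|\Fr_k|^{1/k}=p^{-1/(p-1)} .
\]
So the least power $m_s$ of $1-z$ which makes $\Fr$ polynomial modulo $p^s$, as in the computations of \cite[Section 8]{Sm24}, satisfies $\limsup m_s/s=p-1$.

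Next let $\ell=p$ and $q=\omega(1+\epsilon)$, where $\omega$ has order $p^s>1$ and $0<|\epsilon|<p^{-1/(p-1)}$. Then $\DD$ is the complement of $p^s$ discs of radius $|p^{s-1}\epsilon|$. They shrink to points as $q\to\omega$. Thus \eqref{domain} interpolates between Dwork's situation near $q=1$ and the rationality at roots of unity.

Finally, if $\ell$ divides the order of $q$ in the residue field, then $r=0$. In this case the intertwiner is holomorphic outside the Cantor set $\Sigma$.

\subsection{Nakajima varieties}
Smirnov expected his formula for the constant term to hold for every Nakajima variety $X$; see the comment after Proposition 5.5 in \cite{Sm24}. We prove this with an explicit domain, for all $q$ and $\ell$ with $r<1$. If $\sv$ is the dimension vector of $X$, the intertwiner with gamma constant term continues meromorphically to
\begin{equation}\label{domainX}
\DD_X=\{z:\ \delta(z^{\sv'})>r\ \text{ for all dimension vectors } 0\ne\sv'\le\sv\}.
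\end{equation}
It is holomorphic and invertible there away from the singularities of the two difference equations (Theorem \ref{nak}). The example of $T^*\PP^{n-1}$ shows that the radius $r$ cannot be lowered. For general $X$ we do not claim that every $\sv'$ in \eqref{domainX} is needed.

\subsection{The method}
We write $\Fr^{-1}$ as a function $g(D)$ of the shift operator. Here $g$ is a ratio of gamma functions near $\Sigma'$ and is zero near the rest of $\Sigma$. We expand $g$ in the Newton series with nodes $1,q,q^2,\dots$ and bound the action of each Newton polynomial on the equation. The radius $r$ comes from a duality between neighbourhoods of $\Sigma$ (Lemma \ref{dual}). For the converse, a continuation of $\Fr$ beyond $\DD$ would allow us to glue the equation to its rotation by $\zeta$ and obtain an equation without singularities on $\PP^1$.

Several ingredients are borrowed. The operator $g(D)$ is a Mellin transform version of Dwork's operator $\psi$; compare \cite{Lo96}. Newton expansions on compact sets go back to Amice \cite{Am64}. Interpolating the powers of a $q$-shift is the basic idea of $p$-adic confluence \cite{ADV04,Pu08}. Lemma \ref{DR} is a form of the Dwork--Robba bound \cite{DR80}, whose $q$-analogue is due to Di Vizio \cite{DV04}. The proof of Lemma \ref{reduce} follows \v Spenko and Van den Bergh \cite{SVdB17}. Approximation by integral parameters is also the strategy of \cite{Sm24}, although we use none of the results of that paper.

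\section{$q$-hypergeometric systems}\label{systems}

We work with systems in $N$ variables. Only $N=1$ is needed for $T^*\PP^{n-1}$.

\subsection{}
Let $\lambda_1,\dots,\lambda_m\in\Z^N$ be nonzero vectors spanning $\R^N$, such that any $N$ linearly independent ones form a basis of $\Z^N$. Let $\Xi$ be the set of primitive $\xi\in\Z^N$ which are orthogonal to $N-1$ linearly independent $\lambda_j$. Then $\lambda_j\cdot\xi\in\{0,\pm1\}$. Fix $\theta\in\Z^N$ with $\theta\cdot\xi\neq0$ for all $\xi\in\Xi$.

A \emph{series} is a formal sum $F=\sum_{d\in\Z^N}F_dz^d$ with finitely many nonzero terms in each half-space $\theta\cdot d\le\mathrm{const}$. Let $\cR$ be the $\Omega$-algebra generated by the functions $(1-\gamma z^\xi)^{-1}$, where $\gamma\in\Sigma$ and $\xi\in\Xi$. Its elements expand into series supported in the monoid generated by the $\xi$ with $\theta\cdot\xi>0$.

Let $\cK$ be a finite-dimensional commutative $\Omega$-algebra, and let $x_1,\dots,x_N\in\cK$ have all their eigenvalues in $\Sigma$. For a series $F$ over $\cK$ and a function $f$ holomorphic near $\Sigma^N$, put
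\[
f(D)F=\sum_d f(xq^d)\,F_d\,z^d .
\]
In particular $D^\mu F=x^\mu F(zq^\mu)$. Given parameters $\alpha_j,\beta_j\in\Sigma$, let
\[
A_\xi(x)=\prod_{\lambda_j\cdot\xi=1}(1-\alpha_jx^{\lambda_j})\prod_{\lambda_j\cdot\xi=-1}(1-\beta_jx^{\lambda_j}).
\]
We call $F$ a \emph{solution} if
\begin{equation}\label{system}
A_{-\xi}(D)F=z^\xi A_\xi(D)F\qquad\text{for all }\xi\in\Xi .
\end{equation}
In terms of coefficients, $A_{-\xi}(xq^{d+\xi})F_{d+\xi}=A_\xi(xq^d)F_d$. This is the recurrence satisfied by
\begin{equation}\label{term}
\prod_{j=1}^m\frac{(\alpha_jx^{\lambda_j})_{\lambda_j\cdot d}}{(q\beta_jx^{\lambda_j})_{\lambda_j\cdot d}},
\end{equation}
where $(y)_k=(y;q)_k$ is defined for $k\in\Z$ by $(y)_0=1$ and $(y)_{k+1}=(1-yq^k)(y)_k$.

\subsection{}
Call $I\subset\{1,\dots,m\}$ a \emph{basis} if $(\lambda_i)_{i\in I}$ is one. Let $n$ be the number of bases. Put $Z=\sum_j[-\frac12,\frac12]\lambda_j$, and choose $\eta\in Z$ such that $1,\eta_1,\dots,\eta_N$ are linearly independent over $\Q$. The zonotope $Z$ is tiled by $n$ parallelepipeds, one for each basis \cite{She74}. Hence the set $\cB=(\eta+Z)\cap\Z^N$ has $n$ elements. It contains $0$. For a series $F$, let $\vec F$ be the column $(D^\nu F)_{\nu\in\cB}$.

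\begin{lem}\label{reduce}
There are matrices $M_\mu\in\Mat_n(\cR)$, $\mu\in\Z^N$, such that $D^\mu\vec F=M_\mu\vec F$ for every solution $F$. Their entries are fixed polynomials in $q^{\pm1},\alpha_j^{\pm1},\beta_j^{\pm1}$ and in functions $(1-\gamma z^\xi)^{-1}$, where $\gamma$ is a monomial in $q^{\pm1},\alpha_j^{\pm1},\beta_j^{\pm1}$.
\end{lem}

\begin{proof}
It suffices to express each $D^\mu F$ through $\vec F$. We use induction on the number $s$ for which $\mu-\eta$ lies on the boundary of $sZ$. Only finitely many $\mu$ have $s$ below a given bound, and $s\le1$ means $\mu\in\cB$.

Let $s>1$. By the choice of $\eta$, the point $\mu-\eta$ lies in the relative interior of a facet of $sZ$. Let $\xi\in\Xi$ be its outer normal. Then $\mu-\eta=\sum c_j\lambda_j$, with $c_j=\frac s2\,\lambda_j\cdot\xi$ if $\lambda_j\cdot\xi\ne0$ and $|c_j|<s/2$ otherwise.

Put $\nu=\sum_{\lambda_j\cdot\xi=1}\lambda_j$. The coefficient of $D^\nu$ in $A_{-\xi}(D)-z^\xi A_\xi(D)$ is $\pm(\prod\beta_j-z^\xi\prod\alpha_j)$, with products over $\lambda_j\cdot\xi=1$. Apply $D^{\mu-\nu}$ to \eqref{system} and divide by the resulting coefficient of $D^\mu$. This expresses $D^\mu F$, with coefficients of the required form, through the series $D^{\mu'}F$ with
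\[
\mu'=\mu-\sum_{j\in J}(\lambda_j\cdot\xi)\lambda_j,\qquad\varnothing\ne J\subset\{j:\lambda_j\cdot\xi\ne0\}.
\]
Passing to $\mu'$ replaces $|c_j|=s/2$ by $|s/2-1|<s/2$ for $j\in J$. The $\lambda_j$ with $|c_j|<s/2$ now span $\R^N$. So $\mu'-\eta$ is interior to $sZ$, and induction applies.
\end{proof}

\subsection{}
For suitable integral parameters the system has a full set of rational solutions.

\begin{lem}\label{rational}
For a dense set of $(\alpha,\beta)\in\Sigma^{2m}$ there is a matrix $\Phi\in\Mat_n(\cR[z^{\pm1}])$ with $\det\Phi\ne0$ and $\Phi(zq^\mu)=M_\mu(z)\Phi(z)$ for all $\mu$.
\end{lem}

\begin{proof}
Take $\cK=\Omega$, $x=1$, $\alpha_j=q^{a_j}$ and $\beta_j=q^{b_j}$, with integers $a_j>b_j$. The function
\[
\varphi(d)=\prod_j\ \prod_{b_j<k<a_j}(1-q^{k+\lambda_j\cdot d})
\]
satisfies $A_{-\xi}(q^{d+\xi})\varphi(d+\xi)=A_\xi(q^d)\varphi(d)$. For a basis $I$, let $(\xi_i)_{i\in I}$ be the dual basis, which lies in $\Xi$. Let $C_I\subset\Z^N$ be the cone given by
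\[
\lambda_i\cdot d\ge-b_i\ \text{ if }\theta\cdot\xi_i>0,\qquad
\lambda_i\cdot d\le-a_i\ \text{ if }\theta\cdot\xi_i<0\qquad(i\in I),
\]
and let $d_I$ be its apex. Suppose $d\in C_I$ and $d+\xi\notin C_I$. Then for some $i$ either $\lambda_i\cdot\xi=-1$ and $\lambda_i\cdot d=-b_i$, or $\lambda_i\cdot\xi=1$ and $\lambda_i\cdot d=-a_i$. In both cases $A_\xi(q^d)=0$. The same applies to $-\xi$, so $F_I=\sum_{d\in C_I}\varphi(d)z^d$ is a solution. Summing geometric series gives $F_I\in\cR[z^{\pm1}]$.

We now require that $\lambda_j\cdot d_I\notin[-a_j,-b_j]$ for all bases $I$ and all $j\notin I$. For fixed differences $a_j-b_j$, this removes finitely many affine hyperplanes from the set of $b\in\Z^m$. What remains meets every coset of every subgroup of finite index, so these parameters are dense. The requirement implies that $\varphi(d_I)\ne0$ and that the $d_I$ are distinct. Since $d_I$ is the unique minimum of $\theta$ on $C_I$, the $F_I$ are linearly independent over $\Omega$.

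Let $\Phi$ have columns $\vec F_I$. A linear relation between them over $\Omega(z)$ gives $\sum_Ic_I(z)F_I(zq^\mu)=0$ for all $\mu$, by Lemma \ref{reduce}. The space of such vectors $(c_I)$ is stable under $q$-shifts. A nonzero one of minimal support, with one entry equal to $1$, is therefore shift invariant, hence constant. This is impossible, so $\det\Phi\ne0$.
\end{proof}

By density, for all parameters we have
\begin{equation}\label{cocycle}
M_0=1,\qquad M_{\mu+\nu}(z)=M_\mu(zq^\nu)M_\nu(z).
\end{equation}
For a Laurent polynomial $f=\sum f_\mu x^\mu$ we write $M[f]=\sum f_\mu M_\mu$. Then $f(D)\vec F=M[f]\vec F$ for every solution $F$.

\section{Neighbourhoods of $q^{\Z}$ and their norms}

Radii of discs are taken in $p^\Q$. The norm of a matrix is the largest norm of an entry.

\subsection{}
For $0<s<1$ the set $\Sigma_s=\{t:\delta(t)\le s\}$ is a subgroup of $\Omega^\times$. It is a disjoint union of finitely many closed discs of radius $s$, permuted cyclically by $q$. Let $e(s)$ be their number, and define
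\[
c(s)=\exp\Big(-\int_s^1\frac{du}{u\,e(u)}\Big),\quad 0\le s\le1,
\qquad\qquad P_k(t)=\prod_{i=0}^{k-1}(t-q^i).
\]
The function $c$ is continuous and strictly increasing.

\begin{lem}\label{cap}
On each disc of $\Sigma_s$, the supremum of $|P_k|$ lies between $s\,c(s)^k$ and $s^{-1}c(s)^k$. Moreover $|P_k(q^k)|^{1/k}\to c(0)$.
\end{lem}

\begin{proof}
On the disc around $q^j$ the supremum is $\prod_{i<k}\max(s,|q^j-q^i|)$. Minus its logarithm is
\[
\int_s^1\#\{0\le i<k:\ |q^j-q^i|\le u\}\,\frac{du}u,
\]
and the count differs from $k/e(u)$ by at most $1$. In the same way $-\log|P_k(q^k)|=\int_0^1\lfloor k/e(u)\rfloor\,du/u$. After division by $k$ the integrand converges to $1/e(u)$ from below, which gives the limit.
\end{proof}

We write $f[t_0,\dots,t_k]$ for a divided difference. For any function $f$ on $\{1,q,q^2,\dots\}$, with $Df(t)=f(qt)$, we have
\begin{equation}\label{divided}
(P_k(D)f)(1)=P_k(q^k)\,f[1,q,\dots,q^k].
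\end{equation}
Indeed, both sides depend only on $f(1),\dots,f(q^k)$, and they agree on $1,t,\dots,t^k$.

\begin{lem}\label{newton}
Let $f$ be holomorphic on $\Sigma_s$, with supremum norm $\|f\|$. Then
\[
|f[1,q,\dots,q^k]|\le\|f\|\,c(s)^{-k-1},
\]
and $\sum_kf[1,\dots,q^k]P_k$ converges to $f$ uniformly on $\Sigma_{s'}$ for each $s'<s$.
\end{lem}

\begin{proof}
The divided difference is the sum of the residues of $f\,dt/P_{k+1}$. Fix a disc of $\Sigma_s$ and write $P_{k+1}=P^{\rm in}P^{\rm out}$, where the monic factor $P^{\rm in}$ collects the roots in this disc. The residues in the disc add up to the coefficient of $t^{\deg P^{\rm in}-1}$ in the remainder of $f/P^{\rm out}$ modulo $P^{\rm in}$. By Weierstrass division its norm is at most $s\|f\|/\sup|P_{k+1}|$. Lemma \ref{cap} now gives the bound and the convergence. The sum agrees with $f$ at all nodes, and each disc contains infinitely many nodes.
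\end{proof}

\subsection{}
Assume $r<1$ until the end of Section \ref{frobsec}. The group $\Sigma$ is the product of $\Z_p$ and a cyclic group whose order is the order of $q$ in the residue field. So $\Sigma'$ is an open subgroup of index $\ell$, and we can define
\[
\rho=\dist(\Sigma',\Sigma\smallsetminus\Sigma')=\min_{\ell\nmid i}|q^i-1|\in(0,1].
\]

\begin{lem}\label{dual}
We have $c(r)\,c(\rho)\ge c(0)$.
\end{lem}

\begin{proof}
This is clear if $\rho=1$. Let $\rho<1$ and suppose the inequality fails. Then $c(s)c(\rho)<c(0)$ for some $s\in(r,1)$. Since $\zeta\in\Sigma_s$, Lemma \ref{cap} shows that
\[
\chi(t)=\sum_{k\ge0}\frac{P_k(\zeta)P_k(t)}{P_k(q^k)}
\]
converges uniformly on $\Sigma_\rho$. By \eqref{divided} it is the Newton series of the function $q^d\mapsto\zeta^d$, so $\chi(q^d)=\zeta^d$ for $d\ge0$. The disc $|t-1|\le\rho$ contains infinitely many $q^d$ with $d\ge0$ and $\ell\mid d$, so $\chi=1$ on it. But this disc also contains some $q^i$ with $i>0$ and $\ell\nmid i$, a contradiction.
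\end{proof}

\subsection{}\label{ringA}
For $0<R<1$ put
\[
\DD_R=\{z\in(\Omega^\times)^N:\ \delta(z^\xi)\ge R\text{ for all }\xi\in\Xi\}.
\]
This set is stable under multiplication of a coordinate by any $t$ with $\delta(t)<R$. Let $\cA$ be the ring of functions on $\bigcup_{R>r}\DD_R$ which are limits of sequences in $\cR$ converging uniformly on every $\DD_R$ with $R>r$. For $N=1$ these functions are holomorphic on the set $\DD$ of \eqref{domain}, including at $0$ and $\infty$.

The coefficients of the expansion of $f\in\cR$ are bounded by its Gauss norm. That norm is attained at points with generic residues, and these lie in every $\DD_R$. So the expansion map extends continuously to $\cA$, and then to $\cA[z^{\pm1}]$. These definitions and the next lemma apply to any finite set $\Xi$ on which $\theta$ does not vanish.

\begin{lem}\label{identity}
If the expansion of $f\in\cA[z^{\pm1}]$ is zero, then $f=0$. If $f$ vanishes on one orbit $z_0q^{\Z^N}$, then its expansion is zero.
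\end{lem}

\begin{proof}
Let $z\in\DD_R$. Up to a power of $t$, the function $f(zt^\theta)$ is holomorphic on a connected affinoid containing $0$ and $q^\Z$, namely $\PP^1$ minus finitely many open discs. Its Laurent series at $0$ is $\sum_df_dz^dt^{\theta\cdot d}$. This proves the first claim. In the second case $f(zt^\theta)$ vanishes on $q^\Z$, hence identically, for every $z$ in the orbit. So each Laurent polynomial $\sum_{\theta\cdot d=k}f_dz^d$ vanishes on the orbit, which is Zariski dense.
\end{proof}

\section{Analytic functions of the shift operators}

\subsection{}
The following estimate is the main step. Its constant does not depend on the parameters, which lets us prove it for integral parameters only.

\begin{prop}\label{estimate}
Let $0<s<R<1$. There is a constant $C$ such that for all $\alpha,\beta\in\Sigma^m$, all $k_1,\dots,k_m\ge0$ and all $z\in\DD_R$,
\[
\Big|M\Big[\prod_jP_{k_j}(x^{\lambda_j})\Big](z)\Big|\le C\prod_j\frac{|P_{k_j}(q^{k_j})|}{c(s)^{k_j}} .
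\]
\end{prop}

\begin{proof}
All constants below are independent of $\alpha$, $\beta$ and $z$. By Lemma \ref{reduce}, each $M_\mu$ is bounded on $\DD_R$ by such a constant and is continuous in $(\alpha,\beta)$. So we may assume that the matrix $\Phi$ of Lemma \ref{rational} exists. The zeros of $\det\Phi$ in $\DD_R$ form a union of $q$-orbits, and these orbits are Zariski dense. Hence $\Phi$ is invertible everywhere on $\DD_R$.

Fix $\lambda=\lambda_j$ and put $Y(t)=\Phi(zt^\lambda)\Phi(z)^{-1}$. This is a rational matrix function, regular and invertible where $\delta(t)<R$. We claim that
\begin{equation}\label{Ybound}
|Y(t)|\le C_1\qquad\text{for }t\in\Sigma_s .
\end{equation}
Choose a power $Q=q^e$, $e>0$, with $|Q-1|<\min(s,p^{-1/(p-1)})$. Put
\[
G_k(t)=Y[t,Qt,\dots,Q^kt]\;Y(t)^{-1}.
\]
Then $t^kG_k(t)$ is a fixed linear combination of the matrices $Y(Q^it)Y(t)^{-1}=M_{ie\lambda}(zt^\lambda)$ with $0\le i\le k$. So $|G_k|\le C_0$ on the open disc $|t-1|<R$ for $k<n^2$. For a rational function without poles in this disc, the supremum over the disc equals the norm $|\cdot|_R$ of Lemma \ref{DR}. Apply that lemma to the span of the entries of $Y$, and multiply the resulting identity by $Y^{-1}$. We get
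\[
|Y[1,Q,\dots,Q^k]|=|G_k(1)|\le|G_k|_R\le C_0(k+1)^{n^2}R^{-k}\qquad\text{for all }k .
\]
Hence the Newton series of $Y$ with nodes $Q^i$ converges on the disc $|t-1|\le s$. Its sum is $Y$, since the two agree at the nodes. So $|Y|\le C_0\sup_k(k+1)^{n^2}(s/R)^k$ on this disc. The identity $Y(q^it)=M_{i\lambda}(zt^\lambda)Y(t)$ for $0\le i<e$ extends the bound to $\Sigma_s$. This proves \eqref{Ybound}.

Now consider $\Phi(zt_1^{\lambda_1}\cdots t_m^{\lambda_m})\Phi(z)^{-1}$ for $t_j\in\Sigma_s$. It is a product of $m$ matrices of the form $Y$, taken at points of $\DD_R$. So it is bounded by $C_1^m$. Its value at $t_j=q^{i_j}$ is $M_{\sum i_j\lambda_j}(z)$. It remains to apply \eqref{divided} and Lemma \ref{newton} in each variable $t_j$.
\end{proof}

\subsection{}
We can now apply holomorphic functions of $D$ to solutions.

\begin{thm}\label{calculus}
Let $g_1,\dots,g_m$ be holomorphic on $\{\delta<\rho\}$, and put $g(x)=\prod_jg_j(x^{\lambda_j})$. Then
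\begin{equation}\label{Sseries}
S=\sum_{k_1,\dots,k_m\ge0}\ \prod_jg_j[1,q,\dots,q^{k_j}]\cdot M\Big[\prod_jP_{k_j}(x^{\lambda_j})\Big]
\end{equation}
converges in $\Mat_n(\cA)$, and $g(D)\vec F=S\vec F$ for every solution $F$. If $\alpha$, $\beta$ and the $g_j$ vary continuously over a compact space, the $g_j$ uniformly on each $\Sigma_{s}$ with $s<\rho$, then $S$ varies continuously.
\end{thm}

\begin{proof}
Let $r<s<R<1$. By Lemma \ref{dual} we have $c(s)c(\rho)>c(0)$, so $c(s)c(\rho')>c(0)$ for some $\rho'<\rho$. By Lemma \ref{newton} and Proposition \ref{estimate}, the general term of \eqref{Sseries} is bounded on $\DD_R$ by a constant times
\[
\prod_j\frac{|P_{k_j}(q^{k_j})|}{(c(s)c(\rho'))^{k_j}}\ \sup_{\Sigma_{\rho'}}|g_j| .
\]
By Lemma \ref{cap} this decays geometrically. This proves convergence and continuity.

Let $f$ run through the partial sums of the product of the Newton series of the $g_j$. Then $f(D)\vec F=M[f]\vec F$. By Lemma \ref{newton}, $f(xq^d)\to g(xq^d)$ in $\cK$ for each $d$. Each coefficient of $M[f]\vec F$ involves a fixed finite set of coefficients of $M[f]$. So we may pass to the limit coefficient by coefficient.
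\end{proof}

\section{The intertwiner for the $q$-hypergeometric equation}\label{frobsec}

\subsection{}
Let $\hbar,u_1,\dots,u_n\in\Sigma'$. If $u_i/u_j\notin q^\Z$ for $i\ne j$, define
\[
f_i(q,z)=\sum_{d\ge0}\prod_{j=1}^n\frac{(\hbar u_i/u_j;q)_d}{(qu_i/u_j;q)_d}\,z^d,\qquad
\Psi(q,z)=\big(u_i^kf_i(q,q^kz)\big)_{0\le k<n,\ 1\le i\le n}.
\]
Then $\Psi(q,0)$ is a Vandermonde matrix, and
\begin{equation}\label{qde}
\Psi(q,qz)\diag(u_i)=\Mop(z)\Psi(q,z).
\end{equation}
Let $B(L,\hbar)$ be the $q$-beta function of Section \ref{betasec}, and put
\[
\Lambda(L)=\prod_{j=1}^nB(L/u_j,\hbar),\qquad
g(L)=\begin{cases}\Lambda(L)^{-1},&\dist(L,\Sigma')<\rho,\\0,&\text{otherwise.}\end{cases}
\]
The set $\{\dist(L,\Sigma')<\rho\}$ is a union of connected components of $\{\delta<\rho\}$. So $g$ is holomorphic on $\{\delta<\rho\}$ by Lemma \ref{beta}.

\begin{thm}\label{main}
Let $r<1$ and $\hbar,u_1,\dots,u_n\in\Sigma'$. Define $\mathbf P_0=1$ and $\mathbf P_{k+1}(z)=\mathbf P_k(qz)\Mop(z)-q^k\mathbf P_k(z)$. Then the formula
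\begin{equation}\label{explicit}
\Fr(z)^{-1}=\sum_{k\ge0}g[1,q,\dots,q^k]\;\mathbf P_k(z)
\end{equation}
defines a solution $\Fr$ of \eqref{inter} which is holomorphic and invertible on $\DD$. Its constant term is $\Fr(0)=\Lambda(\Mop(0))$. If $u_i/u_j\notin q^\Z$ for $i\neq j$, its Taylor series is
\begin{equation}\label{taylor}
\Psi(q,z)\,\diag(\Lambda(u_i))\,\Psi(q^\ell,z^\ell)^{-1}.
\end{equation}
\end{thm}

In Smirnov's case, formula \eqref{kob} gives
\[
\Lambda(u_i)=\prod_{j=1}^n\frac{\Gamma_{p,q}(pa_i-pa_j+ph)}{\Gamma_{p,q}(pa_i-pa_j)\,\Gamma_{p,q}(ph)} ,
\]
so \eqref{taylor} is the intertwiner of \cite[Theorem 5.2]{Sm24}.

\subsection{Proof of Theorem \ref{main}}
Take $N=1$, $m=n$, $\theta=\lambda_j=1$, $\alpha_j=\hbar/u_j$, $\beta_j=1/u_j$, and $\eta$ close to $(n-1)/2$. Then \eqref{system} is the equation defined by \eqref{oper}, $\cB=\{0,\dots,n-1\}$ and $M_1=\Mop$. By \eqref{cocycle}, $M[P_k]=\mathbf P_k$. Apply Theorem \ref{calculus} with $g_1=g$ and $g_2=\dots=g_n=1$. It shows that the right side $S$ of \eqref{explicit} is holomorphic on $\DD$ and continuous in the parameters. The eigenvalues of $\Mop(0)$ are the $u_j$, so $S(0)=g(\Mop(0))=\Lambda(\Mop(0))^{-1}$.

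Suppose $u_i/u_j\notin q^\Z$ for $i\ne j$. Then $f_i$ is a solution with $x=u_i$. We have $g(u_iq^d)=0$ unless $\ell\mid d$, so \eqref{betaid} gives
\[
g(D)f_i(q,z)=\Lambda(u_i)^{-1}f_i(q^\ell,z^\ell).
\]
Hence $S\,\Psi(q,z)\diag(\Lambda(u_i))=\Psi(q^\ell,z^\ell)$, which is \eqref{taylor}. Using \eqref{qde} for $q$ and for $q^\ell$, we obtain
\begin{equation}\label{Seq}
S(qz)\Mop(z)=\Mop(z^\ell)S(z).
\end{equation}
By continuity, \eqref{Seq} holds for all parameters.

It remains to show that $\det S$ has no zeros in $\DD$. The determinant of $\Mop(z)$ is a nonzero constant times $(1-z)/(1-\hbar^nz)$, so
\[
\frac{\det S(qz)}{\det S(z)}=\frac{(1-z^\ell)(1-\hbar^nz)}{(1-\hbar^nz^\ell)(1-z)}.
\]
The zeros and poles of the right side lie in $\zeta^\Z\Sigma$, outside $\DD$. A zero of $\det S$ other than $0,\infty$ would therefore give infinitely many zeros in a connected affinoid $\{\delta\ge R\}$. This is impossible because $\det S(0)\neq0$. If $\det S$ vanishes to order $k$ at $\infty$, the same identity gives $q^{-k}=1$, so $k=0$. \qed

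\section{The natural boundary}

\subsection{}
In this section we regard $\DD$ as an open subset of the Berkovich projective line, and we allow $r=1$.

\begin{thm}\label{sharp}
Let $\hbar,u_1,\dots,u_n\in\Sigma'$.

\textup{(a)} Let $r<1$. Either the intertwiner $\Fr$ of Theorem \ref{main} is rational, or it has no meromorphic continuation to any connected open set strictly containing $\DD$. If $r>0$ and $\Fr$ is rational, the parameters are degenerate.

\textup{(b)} Let $r=1$ and let the parameters be nondegenerate. Then no intertwiner of degree $\ell$ is meromorphic on a neighbourhood of the Gauss point.
\end{thm}

Let $r>0$. The nonzero distances between points of $\Sigma$ form a discrete subset of $(0,1]$. So for $s<r$ close to $r$, the set
\[
O=\{z:\ s<\delta(z)<r\}
\]
is a finite disjoint union of annuli $s<|z-\gamma|<r$ with $\gamma\in\Sigma$. The obstruction to continuation is already visible on these annuli.

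\begin{prop}\label{glue}
Suppose \eqref{inter} has a meromorphic solution $\Fr$ on $O\cup\zeta O$ whose determinant vanishes identically on no component. Then the parameters are degenerate. Moreover,
\[
H(qz)\,C=\Mop(z)H(z)
\]
for a constant matrix $C$ with eigenvalues among the $u_j$, and a matrix $H$ which is meromorphic on $\{\delta>s\}\subset\PP^1$ and is holomorphic and invertible away from $0,\infty$.
\end{prop}

\begin{proof}
On $O$ put $J(z)=\Fr(\zeta z)\Fr(z)^{-1}$. Since $\Mop(z^\ell)$ is invariant under $z\mapsto\zeta z$, we have
\begin{equation}\label{Jeq}
J(qz)\Mop(z)=\Mop(\zeta z)J(z).
\end{equation}
The matrix $\Mop(z)$ is holomorphic and invertible on $O_1=\{\delta>s\}\subset\PP^1$. The matrix $\Mop(\zeta z)$ is holomorphic and invertible on $O_2=\{\delta<r\}$, because $\delta(\zeta z)=r$ there. So the poles of $J^{\pm1}$ in $O=O_1\cap O_2$ form a $q$-stable set. Every $q$-orbit in $O$ is infinite and lies in an affinoid subset, so there are no poles.

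Glue the trivial bundles on $O_1$ and $O_2$ by $J$. We get a vector bundle $E$ on $\PP^1$. By \eqref{Jeq}, the matrices $\Mop(z)$ and $\Mop(\zeta z)$ define an isomorphism of $E$ with its pullback under $z\mapsto qz$. By GAGA and the Birkhoff--Grothendieck theorem, $E=\bigoplus\mathcal O(k_i)$. Let $H$ be the matrix of the standard frame of this sum over the affine line, written in the chart $O_1$. Then $H\diag(z^{k_i})$ is holomorphic and invertible at $\infty$.

The matrix $C(z)=H(qz)^{-1}\Mop(z)H(z)$ is polynomial, with $\deg C_{ij}\le k_i-k_j$. Thus it is block triangular, with a constant diagonal block $C_k$ for each value $k$ of the $k_i$. The eigenvalues $u_j$ of $\Mop(0)$ are those of the blocks $C_k$. The eigenvalues $u_j/\hbar$ of $\Mop(\infty)$ are those of the blocks $q^{-k}C_k$. So the parameters are degenerate.

After a constant change of frame, $C(z)$ is triangular. Multiply the frame vectors by powers of $z$ so that diagonal entries which are congruent modulo $q^\Z$ become equal to one of them. Now $q^kC_{jj}\ne C_{ii}$ for all $i,j$ and all $k\ne0$. So an off-diagonal monomial $z^k$ with $k\ne0$ can be removed by an elementary change of frame, which otherwise affects only entries farther from the diagonal. After finitely many steps $C$ is constant.
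\end{proof}

\subsection{}
In the degenerate case we use the following criterion.

\begin{lem}\label{bounded}
Let $r<1$, let the parameters be degenerate, and let $e\in\{1,\ell\}$. Let $C$ be a constant matrix with eigenvalues in $\Sigma'$. If $H\in\Mat_n(\Omega((z)))$ has bounded coefficients and $H(qz)C=\Mop(z^e)H(z)$, then $H$ is rational.
\end{lem}

\begin{proof}
Let $f=\sum f_dz^d$ be the first row of $H$. Since $\Mop$ is a companion matrix, the rows of $H$ are $f(q^iz)C^i$, and
\[
f_d\,A_{-1}(q^dC)=f_{d-e}\,A_1(q^{d-e}C),
\]
where $A_{-1}(L)=\prod(1-L/u_j)$ and $A_1(L)=\prod(1-\hbar L/u_j)$. If $e\nmid d$ then $A_{-1}(q^dC)$ is invertible, so $f_d=0$ by induction.

Let $\Sigma^{(e)}$ be the closure of $q^{e\Z}$. The roots of $A_1$ and $A_{-1}$ agree modulo $q^\Z\cap\Sigma'=q^{\ell\Z}$. Therefore
\[
A_1(L)/A_{-1}(q^eL)=\varphi(q^eL)/\varphi(L),
\]
where $\varphi$ is a product of factors $(L/u;q^e)_k$ with $u\in\Sigma^{(e)}$ and $k\in\Z$. It follows that $f_d=v\,\varphi(q^dC)$ for all large $d\in e\Z$, with a constant row $v$.

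The entries of $v\,\varphi(LC)$ are rational functions of $L$ whose finite poles lie in $\Sigma^{(e)}$. They are bounded on a dense subset of $\Sigma^{(e)}$, so they are polynomials. Hence $f$ is rational.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
In case (b), a neighbourhood of the Gauss point contains $O\cup\zeta O$ for $s$ close to $1$. So Proposition \ref{glue} applies.

In case (a), suppose that $\Fr$ continues to a connected open set strictly containing $\DD$. This includes the case of rational $\Fr$. If $r=0$, the set contains a disc around a point of $\Sigma$. Finitely many $q$-translates of this disc cover $\Sigma$. By \eqref{inter}, $\Fr$ is then meromorphic on $\PP^1$, hence rational.

Let $r>0$. The set contains a boundary point of $\DD$. So it contains one of the discs of $\Sigma_r$, minus finitely many smaller closed discs. Using \eqref{inter} we continue $\Fr$ into the other discs of $\Sigma_r$ in the same way. Thus $\Fr$ is meromorphic on the complement of finitely many closed discs of radius less than $r$. This complement is connected and contains $O\cup\zeta O$ for $s$ close to $r$. Equation \eqref{inter} persists there by the identity theorem.

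By Proposition \ref{glue} the parameters are degenerate, and we obtain $H$ and $C$. The matrix $H'=\Fr^{-1}H$ satisfies $H'(qz)C=\Mop(z^\ell)H'(z)$. After multiplication by a power of $z$, both $H$ and $H'$ are holomorphic on the affinoid $\{|z|\le1,\ \delta(z)\ge1\}$. So their Laurent coefficients at $0$ are bounded. By Lemma \ref{bounded} both are rational, and so is $\Fr=HH'^{-1}$. \qed

\section{Nakajima varieties}

\subsection{}
Fix a quiver, a dimension vector $\sv$ and a framing. Let $G=\prod_iGL(\sv_i)$, with Lie algebra $\mathfrak g$. Let $\Rep$ be the space of framed representations, and $\MM=\Rep\oplus\hbar^{-1}\Rep^*$. Fix a generic stability condition $\theta$, so that $\theta\cdot\sv'\ne0$ for $0\ne\sv'\le\sv$. The Nakajima variety $X$, assumed nonempty, is the zero locus of the moment map in $\tilde X=\MM^{ss}/G$.

Let $T$ be the torus which scales the framing lines, the arrows and the symplectic form, the last with weight $\hbar$. We use the polarization $T^{1/2}X=\Rep-\mathfrak g$, and topological $K$-theory with coefficients in $\Omega$.

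For a descendent $\tau\in K_{T\times G}(\mathrm{pt})$, let $V^{(\tau)}(q,z)=\tau|_X+O(z)$ be the vertex function. Let $\Psi(q,z)=1+O(z)$ be the capping operator, which counts quasimaps relative at $0$ and nonsingular at $\infty$ \cite[Sections 7 and 8]{Oko17}. As in \cite{Sm24}, the signs and square roots of $\hbar$ and $q$ coming from the symmetrized virtual structure sheaf are absorbed into $z$. We write $K$-theory classes as row vectors. We use the following known facts; see also \cite[Section 1]{AO17}.

\begin{enumerate}
\item $K_T(X)$ is free of finite rank over $K_T(\mathrm{pt})$, and the map $\tau\mapsto\tau|_X$ is surjective \cite{MN18}.
\item For each tautological line bundle $\cL$ we have $\Psi(q,zq^\cL)\cL=\Mop_\cL(q,z)\Psi(q,z)$. The matrix $\Mop_\cL$ is rational in $z$, and its coefficients lie in nonlocalized $K$-theory \cite{Oko17,OS22}.
\item We have $V^{(\tau)}=\hat\tau\,\Psi$, where $\hat\tau=\tau|_X+O(z)$ has coefficients in $K_T(X)[q^{\pm1}]$ \cite{Oko17}. The series $\hat\tau$, which is the capped vertex divided by the glue matrix, is rational in $z$ \cite{Sm16,Zhu24}.
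\end{enumerate}

We specialize the equivariant parameters to a point $\st\in T(\Sigma')$, that is, a point at which all characters take values in $\Sigma'$. Call $\st$ \emph{generic} if $\chi(\st)\notin q^\Z$ for all characters $\chi\neq1$. Generic points have full Haar measure, so they are dense. Define the gamma class
\[
\Lambda=\prod_{y\in\Rep}B(y,\hbar)\Big/\prod_{y\in\mathfrak g}B(y,\hbar),
\]
where $y$ runs over the weights, regarded as $K$-theoretic Chern roots. For $\ell=p$ and $|q-1|<1$ this is, up to a scalar, the class proposed in \cite{Sm24}.

\begin{thm}\label{nak}
Let $r<1$. The coefficients of the series
\[
\Fr(z)=\Psi(q,z)\,\Lambda\,\Psi(q^\ell,z^\ell)^{-1},
\]
defined for generic $\st$, extend continuously to all $\st\in T(\Sigma')$. For every such $\st$, the series is the expansion of a meromorphic matrix on the set $\DD_X$ of \eqref{domainX}, and
\begin{equation}\label{interX}
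\Fr(zq^\cL)\,\Mop_\cL(q^\ell,z^\ell)=\Mop_\cL(q,z)\,\Fr(z).
\end{equation}
This matrix is holomorphic and invertible at every point of $\DD_X$ at which all $\Mop_\cL(q,z)$ and $\Mop_\cL(q^\ell,z^\ell)$ are regular and invertible.
\end{thm}

\subsection{}
We first express the vertex through a solution of \eqref{system}. Let $\iota:X\to\tilde X$ be the inclusion, and let $\pi:\mathcal Y\to\tilde X$ be the bundle of complete flags in the tautological bundles. It carries line bundles $x_1,\dots,x_N$, where $N=\sum\sv_i$.

Let $\st$ be generic, and let $\cK$ be the specialization of $K_T(\mathcal Y)$ at $\st$. By localization $\cK$ is finite-dimensional, and the eigenvalues of the $x_a$ are values of characters at $\st$. So they lie in $\Sigma'$. Moreover $1-q^iy$ is invertible in $\cK$ for $i\neq0$ and every monomial $y$ in the $x_a$ and the characters of $T$.

The map $\iota_*$ is injective at $\st$. Indeed, $\tilde X^T$ is compact, and $\chi(X,\beta\tau)=\chi(\tilde X,\tau\,\iota_*\beta)$ for all $\tau$. The claim follows from (1) and the nondegeneracy of the localized Euler pairing.

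For a cocharacter $d\in\Z^N$ and a weight $y$, let $d_y$ be their pairing. Let $\bar d$ be the degree, obtained by adding the $d_a$ at each vertex of the quiver. Localization with respect to $q$ gives the standard formula
\begin{equation}\label{vertex}
\iota_*V^{(\tau)}=\sum_{d\in\Z^N}\tau(xq^d)\,\mathsf c_d\,z^{\bar d},\qquad
\mathsf c_d=\prod_{y\in\mathfrak g}(1-\hbar y)\frac{(qy)_{d_y}}{(\hbar y)_{d_y}}\ \prod_{y\in\Rep}\frac{(\hbar y)_{d_y}}{(qy)_{d_y}} .
\end{equation}
See \cite[Section 3]{AFO18}, and \cite{We18} for the description of the fixed loci.

We recall how \eqref{vertex} arises, since it needs no isolated fixed points. A $q$-fixed quasimap of type $d$ is determined by its value at $\infty$. This is a stable point of the subspace $\MM_{\ge0}$ of $d$-nonnegative weights at which the moment map vanishes, taken modulo the parabolic subgroup $P_d$. So the fixed locus is cut out in the flag bundle $\MM^{ss}/P_d$ by the components of negative weight and by the moment map. Its virtual class pushes forward to the Koszul class of these equations.

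Up to a monomial, the factors of $\mathsf c_d$ not involving $q$ are this Koszul class divided by the Weyl denominator of $G/P_d$. The other factors come from the virtual normal bundle. The sum over the Weyl orbit of $d$ is the pushforward to $\tilde X$.

Put $\Delta(x)=\prod_{y>0}(1-y^{-1})$, the product over the positive roots. Then $\pi_*f=\sum_ww(f/\Delta)$, the sum over the Weyl group. Define $F_d=\mathsf c_d\,\Delta(x)/\Delta(xq^d)$. The identity
\[
\frac{(qy)_k\,(q/y)_{-k}}{(\hbar y)_k\,(\hbar/y)_{-k}}=\hbar^k\,\frac{1-y^{-1}q^{-k}}{1-y^{-1}}\,\frac{(qy/\hbar)_k}{(\hbar y)_k}
\]
gives
\begin{equation}\label{Fd}
F_d=\prod_{y\in\mathfrak g}(1-\hbar y)\ \prod_{y>0}\hbar^{d_y}\frac{(qy/\hbar)_{d_y}}{(\hbar y)_{d_y}}\ \prod_{y\in\Rep}\frac{(\hbar y)_{d_y}}{(qy)_{d_y}} .
\end{equation}
The first product cancels all denominators which do not involve $q$. So $F_d$ lies in the ring of Laurent polynomials localized at the elements $1-q^iy$ with $i\ne0$. Identities in this ring can be checked on rational functions and then specialized to $\cK$.

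\begin{lem}\label{abel}
After rescaling the $N$ variables $z_a$ by powers of $\hbar$, the sum $F(q,z)=\sum_dF_dz^d$ is a solution over $\cK$ of a system \eqref{system}. Each $\xi\in\Xi$ satisfies $\bar\xi=\pm\sv'$ for some $0\ne\sv'\le\sv$. For every Laurent polynomial $f$,
\begin{equation}\label{push}
\pi_*\big(f(D)F\big)\big|_{z^d\mapsto z^{\bar d}}=\iota_*V^{(\pi_*f)} .
\end{equation}
\end{lem}

\begin{proof}
Let the $\lambda_j$ be the positive roots and the nonzero weights of the maximal torus of $G$ on $\Rep$. They span, because $G$ acts freely on $\MM^{ss}$. They have the form $\pm e_a$ or $e_a-e_b$, so they are the edges of a graph on $\{0,1,\dots,N\}$ and are unimodular. A set of $N-1$ independent edges is a forest with two components. Its normal $\xi$ is, up to sign, the indicator vector of the component not containing $0$. Thus $\bar\xi=\pm\sv'$, and $\theta\cdot\xi=\theta\cdot\bar\xi\ne0$.

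By \eqref{Fd}, $F_d$ is a constant times $\prod_{y>0}\hbar^{d_y}$ times a term \eqref{term} with parameters in $\Sigma$. So it satisfies the recurrence after the rescaling.

Next, $F_d$ is divisible by the Koszul class of $\MM/\MM_{\ge0}$. So it vanishes in $\cK$ unless $\MM_{\ge0}$ contains a stable point. Such $d$ lie in finitely many closed rational cones, on which $\theta$ is positive away from $0$ by the Hilbert--Mumford criterion. Hence $F$ is a series in the sense of Section \ref{systems}.

Finally, \eqref{push} follows from \eqref{vertex} and the formula for $\pi_*$, because $w(\mathsf c_d)=\mathsf c_{wd}$.
\end{proof}

\subsection{Proof of Theorem \ref{nak}}
Let $\st$ be generic. Up to a scalar, $\Lambda(x)^{-1}$ is a product of functions $g_j(x^{\lambda_j})$. For a weight $\chi x^{\lambda_j}$ of $\Rep$ we take $g_j(L)=B(\chi L,\hbar)^{-1}$. For a positive root we take $g_j(L)=B(L,\hbar)B(L^{-1},\hbar)$. Extend each $g_j$ by zero from $\{\dist(L,\Sigma')<\rho\}$ to $\{\delta<\rho\}$, and let $g$ be the resulting extension of $\Lambda^{-1}$.

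The $\lambda_j$ generate $\Z^N$, so $g(xq^d)=0$ unless $d\in\ell\Z^N$. Applying \eqref{betaid} to each factor of $\mathsf c_d$, we get
\[
F(q^\ell,z^\ell)=\Lambda(x)\,g(D)F(q,z).
\]
Now apply $\tau(D)$ for a descendent $\tau$. The rescaling in Lemma \ref{abel} preserves $\cA$. So Theorem \ref{calculus} and Lemma \ref{reduce} give
\[
\tau(D)F(q^\ell,z^\ell)=\Lambda(x)\sum_{\nu\in\cB}s_{\tau,\nu}(z)\,D^\nu F(q,z).
\]
The functions $s_{\tau,\nu}\in\cA$ are defined for all $\st\in T(\Sigma')$ and are continuous in $\st$.

Let $\cA_X$ be the ring of Section \ref{ringA} for the set $\{\pm\sv'\}$. Its elements are holomorphic on $\DD_X$. By Lemma \ref{abel}, the substitution $z^d\mapsto z^{\bar d}$ maps $\cA$ to $\cA_X$. By Hermite interpolation, $\Lambda(x)$ equals a symmetric Laurent polynomial in $\cK$, so it commutes with $\pi_*$ and $\iota_*$. Put $\tau_\nu=\pi_*x^\nu$. From \eqref{push} and the injectivity of $\iota_*$ we obtain
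\[
V^{(\tau)}(q^\ell,z^\ell)=\sum_\nu s_{\tau,\nu}(z)\,V^{(\tau_\nu)}(q,z)\,\Lambda .
\]
By (3), this says that
\begin{equation}\label{final}
\hat\tau(q^\ell,z^\ell)\,\Fr(z)^{-1}=\sum_\nu s_{\tau,\nu}(z)\,\hat\tau_\nu(q,z).
\end{equation}

Let $\tau$ run through lifts of a basis of $K_T(X)$. The rows $\hat\tau$ then form a matrix $1+O(z)$ with nonlocalized coefficients. So \eqref{final} extends the coefficients of $\Fr^{-1}$ continuously to all $\st$. The determinant of the constant term is a product of values $B(\chi(\st),\hbar)^{\pm1}$, which never vanish. Hence the coefficients of $\Fr$ extend as well, and \eqref{interX} holds as an identity of series for all $\st$.

Each $\hat\tau$ remains rational under any specialization of $\st$ and $q$. To see this, specialize one variable at a time, after cancelling common factors of numerator and denominator. So \eqref{final} shows that $b\,\Fr^{-1}$ has entries in $\cA_X[z^{\pm1}]$ for some Laurent polynomial $b\ne0$. By Lemma \ref{identity}, $\Fr$ is meromorphic on $\DD_X$ and satisfies \eqref{interX} there.

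By the same lemma, $b\det(b\,\Fr^{-1})$ vanishes identically on no $q$-orbit. So for each $z\in\DD_X$, the matrix $\Fr$ is holomorphic and invertible at some point $zq^\cL$. Equation \eqref{interX} carries this back to $z$ whenever the two matrices $\Mop_\cL$ are regular and invertible at $z$. \qed

\section{Concluding remarks}

\subsection{}
The proofs of Theorems \ref{main} and \ref{sharp} do not use that the same $\hbar$ occurs in every factor of \eqref{oper}. They apply to the general ${}_n\phi_{n-1}$ equation, with $\hbar$ replaced by $\hbar_j\in\Sigma'$ in the $j$-th factor and $\hbar^n$ by $\prod\hbar_j$.

\subsection{}
For general $X$, Theorem \ref{nak} removes a neighbourhood of $\{z^{\sv'}\in\Sigma\}$ for every $\sv'\le\sv$, whereas the QDE is singular only for the K\"ahler roots $\sv'$. We expect the exact domain to be given by \eqref{domainX} with $\sv'$ running over these roots. We have proved this only for $T^*\PP^{n-1}$.

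\appendix

\section{Two lemmas of $p$-adic $q$-calculus}

\subsection{The $q$-beta function}\label{betasec}
Let $r<1$. For an integer $h\ge0$ put
\[
B(L,q^{\ell h})=\prod_{0<i<\ell h,\ \ell\nmid i}\frac{1-Lq^i}{1-q^i}.
\]

\begin{lem}\label{beta}
The function $B(L,\hbar)$ extends to all $\hbar\in\Sigma'$ as a holomorphic function of $L$ without zeros on $\{\dist(L,\Sigma')<\rho\}$. It is continuous in $\hbar$, uniformly on $\{\dist(L,\Sigma')\le s\}$ for each $s<\rho$. For $k\in\Z$,
\begin{equation}\label{betaid}
\frac{(\hbar L;q)_{\ell k}}{(qL;q)_{\ell k}}=\frac{(\hbar L;q^\ell)_k}{(q^\ell L;q^\ell)_k}\cdot\frac{B(Lq^{\ell k},\hbar)}{B(L,\hbar)} .
\end{equation}
\end{lem}

\begin{proof}
Fix a disc $|L-L_0|\le s$ with $s<\rho$ and $L_0=q^{\ell a}$, $a\ge0$. For $\hbar=q^{\ell h}$ we have
\[
B(L,\hbar)=B(L_0,\hbar)\prod_{j=0}^{h-1}\phi(q^{\ell j}),\qquad
\phi(y)=\prod_{i=1}^{\ell-1}\frac{1-Lyq^i}{1-L_0yq^i}.
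\]
The first factor equals $B(\hbar,L_0)$. This is a polynomial in $\hbar$ without zeros on $\Sigma'$.

For $\epsilon<1$, let $\mathcal G_\epsilon$ be the multiplicative group of holomorphic functions $f$ on the disc with $\|f-1\|\le\epsilon$. Since $|1-L_0yq^i|\ge\rho$, the function $\phi$ is a continuous map $\Sigma'\to\mathcal G_{s/\rho}$. Fix $\epsilon<s/\rho$. Modulo $\mathcal G_\epsilon$, the sequence $\phi(q^{\ell j})$ has a period $e$ which is the index of an open subgroup of $\Sigma'$. The group $\mathcal G_{s/\rho}/\mathcal G_\epsilon$ is killed by some power $p^k$. So modulo $\mathcal G_\epsilon$ the product over $j<h$ has period $ep^k$ in $h$. This is again the index of an open subgroup of $\Sigma'$. Hence the product extends to a continuous map $\Sigma'\to\mathcal G_{s/\rho}$.

Identity \eqref{betaid} follows by iteration from
\[
\frac{B(Lq^\ell,\hbar)}{B(L,\hbar)}=\prod_{i=1}^{\ell-1}\frac{1-\hbar Lq^i}{1-Lq^i},
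\]
which holds for $\hbar=q^{\ell h}$ and extends by continuity.
\end{proof}

Let $\ell=p$ and $|q-1|<1$. Koblitz's function \cite{Ko80} is the continuous extension to $\Z_p$ of $\Gamma_{p,q}(k)=(-1)^k\prod_{0<i<k,\,p\nmid i}\frac{1-q^i}{1-q}$. Comparing values at positive integers, we get
\begin{equation}\label{kob}
B(q^{pa},q^{ph})=\frac{\Gamma_{p,q}(pa+ph)}{\Gamma_{p,q}(pa)\,\Gamma_{p,q}(ph)},\qquad a,h\in\Z_p .
\end{equation}

\subsection{The Dwork--Robba bound}
Let $0<R<1$, and let $|\cdot|_R$ be the multiplicative norm on $\Omega(t)$ with $|t-a|_R=\max(R,|1-a|)$. Let $Q\ne1$ satisfy $|Q-1|<\min(R,p^{-1/(p-1)})$. The substitution $t\mapsto Qt$ preserves the norm. Put $\partial_kf(t)=f[t,Qt,\dots,Q^kt]$. The following lemma is essentially contained in \cite{DR80,DV04}; we prove the form we use.

\begin{lem}\label{DR}
Let $V\subset\Omega(t)$ be an $\Omega$-subspace of dimension at most $b$. For each $k\ge0$ there are $a_{k,i}\in\Omega(t)$ such that
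\[
\partial_kf=\sum_{i<b}a_{k,i}\,\partial_if\quad\text{for all }f\in V,\qquad |a_{k,i}|_R\le(k+1)^bR^{i-k}.
\]
\end{lem}

\begin{proof}
We use the rules
\[
\partial_k(gu)(t)=\sum_{j\le k}\partial_jg(t)\,(\partial_{k-j}u)(Q^jt),\qquad
\partial_{j-1}\partial_1=[j]\,\partial_j,
\]
where $[j]=(Q^j-1)/(Q-1)$ has norm $|j|\ge1/j$. The inequalities $|\partial_ku|_R\le R^{-k}|u|_R$ hold for $u=(t-a)^{\pm1}$. By the first rule they hold for all $u\in\Omega(t)$.

We argue by induction on $b$, the case $V=0$ being trivial. Choose $0\ne u\in V$ and write $f=gu$. The functions $\partial_1g$ form a space of dimension at most $b-1$. By induction and the second rule, $\partial_jg$ is a combination of the $\partial_ig$ with $i<b$, with coefficients independent of $f$ and of norm at most $(j+1)^bR^{i-j}$.

By the first rule applied to $g=fu^{-1}$, each $\partial_ig$ is a combination of the $\partial_lf$ with $l\le i$, with coefficients of norm at most $R^{l-i}|u|_R^{-1}$. Substituting both expressions into the first rule for $\partial_k(gu)$ gives the claim.
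\end{proof}

\end{document}
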